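\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Pw}{\mathcal{P}(\omega)}
\newcommand{\restrict}{{\upharpoonright}}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}

\begin{document}

\title{A short proof that the Filter Dichotomy\\ excludes medial limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A \emph{medial limit} is a finitely additive probability measure on the integers which vanishes on points and is universally measurable as a function on $\Pw$. Larson proved that none exists if the \emph{Filter Dichotomy} holds. We give a simpler proof, in which one explicit map takes the place of the recursive constructions behind the earlier arguments. It needs only the Baire category theorem and the approximation of measurable sets by clopen sets. Using a theorem of Blass, we also weaken the hypothesis to Near Coherence of Filters.
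\end{abstract}

\noindent 2020 Mathematics Subject Classification 03E35; 28A20

\section{Universally measurable sets and meager sets}

We identify $\Pw$ with the Cantor space $2^{\omega}$, and write $\lambda$ for its completed coin-tossing measure. A set $A \subseteq \Pw$ is \emph{universally measurable} if for each Borel probability measure $\mu$ on $\Pw$ there are Borel sets $B_{0} \subseteq A \subseteq B_{1}$ with $\mu(B_{1} \setminus B_{0}) = 0$. All filters are proper filters on $\omega$, and those containing every cofinite set are called \emph{uniform}.

We use one classical fact about measure and one about category, and we include the proofs. The first is a form of Sierpi\'nski's theorem \cite{Si}. The argument is the usual proof of the zero-one law, specialized to the case at hand.

\begin{thrm}\label{sier}
If $A \subseteq \Pw$ is universally measurable and $G \colon \Pw \to \Pw$ is continuous, then $G^{-1}[A]$ is not a nonprincipal ultrafilter.
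\end{thrm}

\begin{proof}
Let $U = G^{-1}[A]$. Take $B_{0}$ and $B_{1}$ as above for the measure $\mu(B) = \lambda(G^{-1}[B])$. Their preimages show that $U$ is $\lambda$-measurable. So $\lambda(U \bigtriangleup C) < 1/2$ for some clopen set $C$, which depends only on the first $n$ coordinates, say. Flipping all the other coordinates preserves both $\lambda$ and $C$. If $U$ were a nonprincipal ultrafilter, this flip would exchange $U$ with its complement. It would then exchange $U \bigtriangleup C$ with its complement, giving $\lambda(U \bigtriangleup C) = 1/2$.
\end{proof}

The second fact is the easy part of the Kuratowski--Ulam theorem (8.41 of \cite{Ke}).

\begin{remark}\label{ku}
If $X$ and $Y$ are nonempty Polish spaces and $M \subseteq X \times Y$ is meager, then some section $M_{x} = \{ y \mid (x,y) \in M\}$ is meager. Indeed, let $D_{k}$ $(k \in \omega)$ be dense open sets whose intersection misses $M$, and let $V_{j}$ $(j \in \omega)$ be a base of nonempty open sets for $Y$. The projections to $X$ of the sets $D_{k} \cap (X \times V_{j})$ are dense and open, so they have a common point $x$. The sections $(D_{k})_{x}$ are then dense and open, and their intersection misses $M_{x}$.
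\end{remark}

\section{Medial limits}

By a \emph{charge} we mean a finitely additive function $f \colon \Pw \to [0,1]$ which vanishes on finite sets and has $f(\omega) = 1$. A charge determines an ideal and a uniform filter,
$$I_{f} = \{ x \subseteq \omega \mid f(x) = 0\}, \qquad F_{f} = \{ x \subseteq \omega \mid f(x) = 1\}.$$
It is a \emph{medial limit} if the preimage of each open set is universally measurable. In that case $F_{f}$, the complement of the preimage of $[0,1)$, is universally measurable. Medial limits exist under the Continuum Hypothesis, by work of Christensen \cite{Ch} and Mokobodzki (see \cite{Me}). Section 538 of \cite{F5} treats weaker sufficient conditions.

The next theorem, due to Godefroy and Talagrand \cite{GoTa}, is the main ingredient of Larson's result, and it is here that our proof departs from the earlier ones. In the version given in \cite{La}, one assumes that $I_{f}$ is meager and builds a perfect almost disjoint family outside it, meeting a sequence of dense open sets along every branch. The shortest version we know is that of Borodulin-Nadzieja, Cancino-Manr\'iquez and Morawski (Section 2 of \cite{BCM}). They obtain an almost disjoint family from Talagrand's characterization of meager filters \cite{Ta80}, whose proof builds an interval partition from the dense open sets by a recursion of the same kind.

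We keep the observation, common to these proofs, that an almost disjoint family has only countably many members of positive charge. But we apply it to all the preimages of one fixed family, the branches of the binary tree, and then there is nothing to build.

\begin{thrm}\label{nonmeager}
For every charge $f$, the filter $F_{f}$ is nonmeager.
\end{thrm}

\begin{proof}
Let $T = \prod_{n \in \omega} \{0,1\}^{n+1}$, so that the $n$th entry of a point of $T$ is a binary string of length $n+1$. Define $a \colon T \times 2^{\omega} \to \Pw$ by
$$a(t,r) = \{ n \in \omega \mid t(n) = r \restrict (n+1)\},$$
and let $M = a^{-1}[I_{f}]$.

Fix $t$. If $r(m) \neq r'(m)$, then $a(t,r) \cap a(t,r') \subseteq m$. As finite sets have charge $0$, it follows that $\sum_{r \in 2^{\omega}} f(a(t,r)) \leq 1$. Thus every section $M_{t}$ is cocountable in $2^{\omega}$, and $M$ is nonmeager by Remark \ref{ku}.

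The map $a$ is continuous. It is also open: prescribing the first $m$ entries of $t$ and of $r$ determines $a(t,r) \cap m$ and leaves the rest of $a(t,r)$ arbitrary, since each later $t(n)$ can be chosen to equal $r \restrict (n+1)$ or not. Meager sets have meager preimages under continuous open maps, so $I_{f}$ is nonmeager. Complementation is a homeomorphism taking $I_{f}$ to $F_{f}$.
\end{proof}

\section{The Filter Dichotomy}

For a filter $F$ and a function $h \colon \omega \to \omega$, let
$$h(F) = \{ y \subseteq \omega \mid h^{-1}[y] \in F\}.$$
This is the preimage of $F$ under the continuous map $y \mapsto h^{-1}[y]$. Larson works with $\{ h[x] \mid x \in F\}$ instead. Whenever that family is a filter, $h$ is onto and the family equals $h(F)$, so his formulations are covered by ours.

\begin{df}
The \emph{Filter Dichotomy} asserts that if $F$ is a nonmeager uniform filter, then $h(F)$ is an ultrafilter for some finite-to-one $h \colon \omega \to \omega$.
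\end{df}

We can now prove the main theorem of \cite{La}. The idea of applying the dichotomy to $F_{f}$ and contradicting Sierpi\'nski's theorem is Larson's.

\begin{thrm}\label{main}
Under the Filter Dichotomy, no nonmeager uniform filter is universally measurable. In particular, $F_{f}$ is not universally measurable for any charge $f$, and there are no medial limits.
\end{thrm}

\begin{proof}
Given a nonmeager uniform filter $F$, take a finite-to-one $h$ such that $h(F)$ is an ultrafilter. Cofinite sets have cofinite preimages under $h$, so $h(F)$ is nonprincipal. By Theorem \ref{sier}, $F$ is not universally measurable. By Theorem \ref{nonmeager}, this applies to each $F_{f}$.
\end{proof}

Blass and Laflamme \cite{BlLa} proved the Filter Dichotomy consistent relative to ZFC, so we recover Larson's consistency result.

\begin{cor}
The nonexistence of medial limits is consistent relative to ZFC.
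\end{cor}

Larson also obtains the conclusion about charges from a weak form of the dichotomy, by means of a repeated halving argument due to Blass. The weak form says that for each uniform filter $F$ there is a function $h$, not necessarily finite-to-one, such that $h(F)$ is the cofinite filter or a nonprincipal ultrafilter. Here no extra construction is needed. Take such an $h$ for $F_{f}$. Since $h(F_{f})$ is uniform, $g(y) = f(h^{-1}[y])$ is a charge, and $h(F_{f}) = F_{g}$. The cofinite filter is countable, so Theorem \ref{nonmeager} excludes the first alternative. Theorem \ref{sier} then shows that $F_{f}$ is not universally measurable.

\section{Near Coherence of Filters}

We close by weakening the hypothesis in another direction. Unlike the proof of Theorem \ref{main}, this section relies on a quoted theorem.

\begin{df}
\emph{Near Coherence of Filters} (NCF) asserts that for any two nonprincipal ultrafilters $U$ and $V$ there is a finite-to-one $h \colon \omega \to \omega$ with $h(U) = h(V)$.
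\end{df}

NCF follows from the Filter Dichotomy, and Mildenberger and Shelah \cite{MiSh} showed that the converse can fail. A \emph{P-point} is a nonprincipal ultrafilter $W$ such that for any $y_{k} \in W$ $(k \in \omega)$ there is a $z \in W$ with every $z \setminus y_{k}$ finite. Blass \cite{Bl} proved that, under NCF, for each nonprincipal ultrafilter $V$ there is a finite-to-one $h$ such that $h(V)$ is a P-point.

We combine this with the argument for the folklore fact that a P-point in the support of a measure on $\beta\omega \setminus \omega$ is an atom. Theorem \ref{nonmeager} is not used. We have not seen the resulting statement elsewhere.

\begin{thrm}
Under NCF, $F_{f}$ is not universally measurable for any charge $f$. Hence there are no medial limits.
\end{thrm}

\begin{proof}
Extend $F_{f}$ to an ultrafilter $V$, and take a finite-to-one $h$ such that $W = h(V)$ is a P-point. No member of $V$ is in $I_{f}$, so the charge $g(y) = f(h^{-1}[y])$ is positive on $W$. Applying the P-point property to a minimizing sequence, we find a $z \in W$ at which $g$ attains its infimum over $W$.

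If $y \in W$, then $z \cap y \in W$, so $g(z \cap y) = g(z)$ and $g(z \setminus y) = 0$. If $y \notin W$, then $z \setminus y \in W$, so $g(z \setminus y) > 0$. Thus $W$ is the preimage of $F_{f}$ under the continuous map $y \mapsto \omega \setminus h^{-1}[z \setminus y]$, and Theorem \ref{sier} applies.
\end{proof}

\end{document}
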